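\documentclass[prd,amsmath,amssymb,nofootinbib,onecolumn]{revtex4}
\usepackage{slashed}
\usepackage{color}
\newcommand{\nn}{\nonumber}
\newcommand{\ep}{\epsilon}
\newcommand{\head}[1]{\vspace{0.2cm}\noindent{\color{blue}\it #1}}

\begin{document}

\title{Three-loop ${\cal O}(\alpha_s G_\mu m_t^2)$ correction to $H\to Z^0\gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Standard Model (SM) prediction for $H\to Z^0\gamma$ is known through two loops, where it still varies by $1.5\%$ with the choice of $\alpha$ scheme.
We derive in closed form the leading heavy-top term of the three-loop mixed electroweak-QCD correction, of relative order $\alpha_sG_\mu m_t^2$, with exact dependence on $M_H$, $M_W$ and $M_Z$.
The usual low-energy theorem does not suffice, because the $Z^0$ couples to a non-conserved current.
We supplement it with a Ward identity for local Weyl transformations. This reduces the three-loop vertex to known quantities and two two-loop constants, which we calculate.
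The new term raises the width by $0.18\%$ in the $G_\mu$ scheme, more than half of the two-loop QCD correction.
Together with the known ${\cal O}(\alpha\alpha_s)$ part of $\Delta r$, it moves the range spanned by four $\alpha$ schemes from $6.245-6.337$~keV to $6.308-6.348$~keV.
Three-loop terms without the $m_t^2$ enhancement are not computed.
\end{abstract}

\maketitle

\head{Introduction.}
The loop-induced decay $H\to Z^0\gamma$ probes the electroweak charges of all particles that couple to the Higgs boson.
The {\tt ATLAS} and {\tt CMS} Collaborations found the first evidence for it, with a signal strength of $2.2\pm0.7$~\cite{LHC}.
A more recent {\tt ATLAS} combination gives $1.3^{+0.6}_{-0.5}$~\cite{ATLAS}, in agreement with the SM.

The leading-order (LO) amplitude~\cite{LO} is dominated by the $W$ loop, and the next-to-leading-order (NLO) QCD correction is only $0.3\%$~\cite{QCD}.
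The NLO electroweak correction was computed by Chen, Chen, Qiao and Zhu~\cite{Chen} and by Sang, Feng and Jia~\cite{SFJ}.
These two-loop results remain the state of the art~\cite{BD}.
The four $\alpha$ schemes of Ref.~\cite{SFJ} differ by up to $0.092$~keV, more than four times the QCD correction.
For $H\to\gamma\gamma$ the complete three-loop ${\cal O}(\alpha\alpha_s)$ correction has been evaluated numerically, and it is much larger than the ${\cal O}(\alpha_s^2)$ one~\cite{SFJgg}.
We know of no three-loop calculation for $H\to Z^0\gamma$.

Corrections enhanced by $m_t^2$ are traditionally obtained from low-energy theorems~\cite{LET}, which can be combined with the renormalization group to gain one loop~\cite{CKS}.
The ${\cal O}(G_\mu m_t^2)$ term of $H\to\gamma\gamma$ was studied in Ref.~\cite{DGK} and established in Ref.~\cite{FKS}.
The ${\cal O}(\alpha_sG_\mu m_t^2)$ term of $H\to gg$ is also known~\cite{Stein}.
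For $H\to Z^0\gamma$ there is an obstacle.
Once a charged Goldstone boson is exchanged, the axial top current contributes, and the operator $\partial_\mu H\,Z_\nu F^{\mu\nu}$ is allowed.
This operator contributes to the decay, but it vanishes for a constant Higgs field and so cannot be read off from a self-energy.

In this work we fix that operator by Weyl invariance and obtain the complete ${\cal O}(\alpha_sG_\mu m_t^2)$ correction.
The tools are the local renormalization group of Jack and Osborn~\cite{Osborn} and the matching of trace anomalies familiar from dilaton actions~\cite{KSdil}.

\head{Partial width from the form factor.}
A single form factor contributes at the order considered. We normalize it by
\begin{equation}
\Gamma(H\to Z^0\gamma)=\frac{\alpha(0)G_\mu^2M_W^2}{64\pi^4}\,\frac{(M_H^2-M_Z^2)^3}{M_H^3}\,|{\cal F}|^2 .
\end{equation}
With $c_W=M_W/M_Z$ and $s_W^2=1-c_W^2$, the LO result~\cite{LO} is
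\begin{align}
{\cal F}_{\rm LO}&=c_Wf_W-\frac1{c_W}\Big(\frac23-\frac{16}9s_W^2\Big)f_t,\label{LO}\\
f_W&=4(3-\xi_Z)I_2+\big[(1+\xi_H)\xi_Z-5-\xi_H\big]I_1,\nn\\
f_t&=3\int_0^1\!dx\int_0^{1-x}\!\!dy\,\frac{(1-4xy)\,m_t^2}{m_t^2-xyM_H^2-y(1-x-y)M_Z^2}.\nn
\end{align}
Here $\xi_Z=M_Z^2/M_W^2-1$, $\xi_H=M_H^2/2M_W^2$, and
\begin{equation}
I_2=\frac r2(\theta_H^2-\theta_Z^2),\qquad
I_1=-\frac r2+rI_2+\frac{r^2M_Z^2}{4M_W^2}(\theta_H\cot\theta_H-\theta_Z\cot\theta_Z),
\end{equation}
with $r=4M_W^2/(M_H^2-M_Z^2)$ and $\sin\theta_X=M_X/2M_W$. Note that $f_t\to1$ for a heavy top quark.

We denote the top pole mass by $m_t$ and set
\begin{equation}
x_t=\frac{G_\mu m_t^2}{8\sqrt2\pi^2},\qquad a=\frac{\alpha_s}\pi,\qquad \zeta_2=\frac{\pi^2}6 .
\end{equation}
We seek the coefficient of $x_ta$ in ${\cal F}$ as $m_t\to\infty$ at fixed $G_\mu$, $M_W$, $M_Z$ and $M_H$.
All other fermions are massless, and quark mixing is neglected.

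\head{Outline of calculation.}
We work in $d=4-2\ep$ dimensions and use the large-mass expansion~\cite{Smirnov}.
It replaces the hard subgraphs, which contain all top lines, by local vertices.
Count a derivative, a gauge field and a light-fermion bilinear as one unit each.
A hard vertex with $n$ units and one electroweak loop grows at most as $m_t^{4-n}$, up to logarithms, with or without gluon corrections.
A second hard electroweak loop brings a factor $x_t$ if it is due to the Yukawa coupling, and no power of $m_t$ otherwise.
Soft loops bring no power of $m_t$.
With two electroweak loops, positive powers of $m_t$ therefore come only from soft loops with $n\le2$ vertices and from the $n=4$ contact vertex.
The same separation was used for $H\to\gamma\gamma$ in Ref.~\cite{DGK}.

Consider the soft loops in the unitary gauge.
The $n=0$ vertices modify the Higgs potential.
They are absorbed by the tadpole and by $M_H$, since no one-loop graph for this decay contains a Higgs self-coupling.
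The $n=2$ vertices are $(\partial H)^2$, $W^+W^-$, $Z^2$, $\bar b_L\slashed Db_L$ and $\bar b_L\slashed Zb_L$, each multiplied by a function of the Higgs field.
The $b_L$ kinetic factor is removed by rescaling the field.
The loop with the $HZ\bar bb$ vertex depends only on the lightlike photon momentum and is scaleless.
Hence only the $W$ loop survives.

The $n=2$ vertices are described by four known quantities~\cite{rho,du,KSt,tau}:
\begin{align}
\Delta\rho&=x_t\big[3-(2+4\zeta_2)a\big],&
\delta_u&=x_t\big[\tfrac72-(3+2\zeta_2)a\big],\nn\\
\kappa_W&=1+x_t\big[-\tfrac52+(9-2\zeta_2)a\big],&
\tau&=-2x_t(1-2\zeta_2a).\label{known}
\end{align}
The gauge couplings obey $g^2=4\sqrt2G_\mu M_W^2$ and
\begin{equation}
\bar c^2\equiv1-\bar s^2\equiv \frac{g^2}{g^2+g'^2}=c_W^2(1-\Delta\rho).
\end{equation}
The bare Higgs field is normalized by $H_0/v_0=(\sqrt2G_\mu)^{1/2}(1+\delta_u)H$.
The $HWW$ coupling is $2(\sqrt2G_\mu)^{1/2}M_W^2\kappa_W$.
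In the $Z^0$ coupling of $b_L$, the isospin $-1/2$ is replaced by $-(1+\tau)/2$.

In the unitary gauge the $W$ loop is the product of $e$, the $WWZ$ coupling $g\bar c$, the $HWW$ coupling, and a function of the three boson masses alone.
Equation~\eqref{LO} identifies that function with $f_W$.
Since the $Z^0$ couples to $(g/\bar c)(T_3-\bar s^2Q)$, we obtain
\begin{equation}
{\cal F}=\kappa_W\,\bar c\,f_W-\frac{1+\delta_u}{\bar c}\,\big(K_3-\bar s^2K_Q\big).\label{fact}
\end{equation}
The contact coefficients start with $K_3=2/3$ and $K_Q=16/9$. It remains to find them at three loops.

\head{Contact terms from Weyl invariance.}
By the power counting above, the $K_i$ can be computed with the electroweak gauge fields treated as backgrounds and the Higgs potential switched off.\footnote{Every hard graph needed has a single quark trace, of which we want the parity-even part. We may therefore take $\gamma_5$ to be anticommuting.}
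We take the background doublet $\Phi=(0,\varphi/\sqrt2)^T$ and
\begin{equation}
D_\mu=\partial_\mu-iQA_\mu-iT_iV_\mu,\qquad T_i=T_3\ \text{or}\ Q .
\end{equation}
Let $m=y_t\varphi/\sqrt2$ and $Y=y_t^2/16\pi^2$ be $\overline{\rm MS}$ quantities, and let a subscript $0$ mark bare ones.
Following Ref.~\cite{Osborn}, we allow $Y$ and $a$, as well as $m$, to depend on position.

The bare hard action is local. By electromagnetic gauge invariance and $CP$, its Euclidean $n=4$ part bilinear in $A$ and $V$ is
\begin{equation}
{\cal S}_0=\frac1{16\pi^2}\int d^dx\,\Big[\frac12\Pi_0F_{\mu\nu}V_{\mu\nu}-c_{0\mu}V_\nu F_{\mu\nu}\Big].\label{S0}
\end{equation}
Here $F_{\mu\nu}$ and $V_{\mu\nu}$ are the two field strengths, $\Pi_0$ is a function of $m_0,Y_0,a_0$, and $c_{0\mu}$ is linear in their gradients.
A term $V_\nu\partial_\mu F_{\mu\nu}$ is brought to this form by partial integration.
The ordinary low-energy theorem determines only $\Pi_0$.
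For a real photon $\partial_\mu F_{\mu\nu}=0$, and the integrand is equivalent to $-\omega_{0\mu}V_\nu F_{\mu\nu}$ with
\begin{equation}
\omega_{0\mu}=\partial_\mu\Pi_0+c_{0\mu}.
\end{equation}

Now couple the theory to a metric, with a conformally coupled $\Phi$.
Up to the BRST-exact gluon gauge fixing, the bare action is invariant in $d$ dimensions under
\begin{equation}
g_{\mu\nu}\to e^{2\sigma(x)}g_{\mu\nu},\qquad m_0\to e^{-\sigma(x)}m_0,\qquad (Y_0,a_0)\to e^{-2\ep\sigma(x)}(Y_0,a_0),
\end{equation}
with $A_\mu$ and $V_\mu$ fixed and the matter fields rescaled canonically. The hard action inherits this invariance.
No curvature term can be added to Eq.~\eqref{S0}, because $V_\nu F_{\mu\nu}$ already uses three of the four units.
Define
\begin{equation}
{\cal D}=m_0\frac\partial{\partial m_0}+2\ep Y_0\frac\partial{\partial Y_0}+2\ep a_0\frac\partial{\partial a_0},
\end{equation}
and write $c_0({\cal D})$ for the result of replacing each gradient $\partial_\mu X$ in $c_{0\mu}$ by ${\cal D}X$.
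Invariance for constant $\sigma$ gives ${\cal D}\Pi_0=-2\ep\Pi_0$.
The term with $\partial_\mu\sigma$ then gives $c_0({\cal D})=0$. Therefore
\begin{equation}
\omega_0({\cal D})+2\ep\,\Pi_0=0 .\label{bareWI}
\end{equation}

The hard action has both ultraviolet and infrared poles.
The former are cancelled by the gauge-kinetic counterterm of the full theory, $\frac12{\cal Z}F_{\mu\nu}V_{\mu\nu}$.\footnote{Position-dependent couplings require no other counterterm that matters here. A term $\partial_\mu Y$ or $\partial_\mu a$ times a current is $CP$ odd. A term such as $\Box Y\,\Phi^\dagger\Phi$ affects the $AV$ bilinear only at $n=6$.}
The latter match the ultraviolet poles of the soft loops.
In those loops each light charged field $j$ is, after rescaling, minimally coupled to $Q_jA_\mu+k_j(x)V_\mu$ with a finite $k_j$.
A position-dependent scalar mass gives no pole linear in $F_{\mu\nu}$.
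The low-energy counterterm is thus $\sum_j{\cal Z}_jF_{\mu\nu}\partial_\mu(k_jV_\nu)$, and the following quantities are finite:
\begin{align}
\Pi&=\Pi_0+{\cal Z}-\sum_jk_j{\cal Z}_j,\nn\\
\omega_\mu&=\omega_{0\mu}+\partial_\mu{\cal Z}-\sum_jk_j\partial_\mu{\cal Z}_j
\equiv-2K_i\,\partial_\mu\ln m+w_i\,\partial_\mu Y+w_i'\,\partial_\mu a .\label{omega}
\end{align}
For constant couplings $\omega_\mu=\omega_{0\mu}$, so $K_i$ is the physical coefficient in Eq.~\eqref{fact}.
At fixed $m$ the couplings enter only through internal lines, so $w_i$ and $w_i'$ are power series in $Y$ and $a$.

On the renormalized couplings ${\cal D}$ acts as $-\mu\,d/d\mu$.
Hence ${\cal D}\ln m=1-\gamma_m$, where $\gamma_m=d\ln m/d\ln\mu$.
Likewise $({\cal D}+2\ep){\cal Z}=-2b$ and $({\cal D}+2\ep){\cal Z}_j=-2b_j$, where the gauge $\beta$ functions are normalized as $dg^{-2}/d\ln\mu=-2b/16\pi^2$.
Inserting Eq.~\eqref{omega} into Eq.~\eqref{bareWI} and letting $\ep\to0$, we find
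\begin{equation}
(1-\gamma_m)K_i=\Delta b_i-\frac12\Big(w_i\frac{dY}{d\ln\mu}+w_i'\frac{da}{d\ln\mu}\Big),\qquad
\Delta b_i=b-\sum_jk_jb_j .\label{WI}
\end{equation}
From now on we drop terms of order $Y^2$ and $a^2$.
Then $da/d\ln\mu$ is negligible, $dY/d\ln\mu=-4Ya$, and $\gamma_m=\frac32Y-2a+4Ya$~\cite{Stein}. At $\mu=m$ this gives
\begin{equation}
K_i=\Big(1+\frac32Y-2a-2Ya\Big)\big(\Delta b_i+2w_iYa\big),\qquad Y=2x_t\Big(1-\frac83a\Big).\label{master}
\end{equation}
Only the lowest-order, two-loop values of $w_i$ enter. They are calculated in Appendix~\ref{app:w}:
\begin{equation}
w_Q=\frac{73}{36},\qquad w_3=\frac{19}{24}.\label{w}
\end{equation}

We next assemble $\Delta b_i$.
A chiral quark has $b_j=2Q_j(1+a)$, a chiral lepton $b_j=\frac23Q_j$, and a complex scalar $b_j=\frac13Q_j$.
At $Y=0$ the light fields cancel in $\Delta b_i$, leaving the top quark.
The Yukawa terms of the three-loop SM $\beta$ functions are~\cite{MSS}
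\begin{equation}
b_{SU(2)}\supset-\frac32Y-\frac74Ya,\qquad b_{U(1)}\supset-\frac{17}6Y-\frac{29}{12}Ya ,\label{beta}
\end{equation}
where $b_{U(1)}$ refers to $g'$. For $i=3$ we need $b=b_{SU(2)}$, and for $i=Q$ the sum of the two.

For $i=Q$, gauge invariance gives $k_j=Q_j$.
For $i=3$, two of the $k_j$ differ from the isospin.
One is $k_{b_L}=-(1+\tau)/2$. The other belongs to the charged Goldstone boson $\phi^+$.
The two-derivative scalar action is
\[
h_1|D\Phi|^2+h_2(\partial|\Phi|^2)^2+h_3J_\mu^2,\qquad J_\mu=i\Phi^\dagger D_\mu\Phi+{\rm h.c.},
\]
with $h_n$ functions of $|\Phi|^2$.
The $W$ and $Z$ masses give $\Delta\rho=-2h_3\varphi^2/h_1$.
The background value of $J_\mu$ is $-\varphi^2V_\mu/2$, so $h_3J_\mu^2$ contains $\frac12h_1\Delta\rho\,V_\mu$ times the $\phi^+$ current.
Thus $k_{\phi^+}=(1+\Delta\rho)/2$. Altogether,
\begin{align}
\Delta b_Q&=\frac{16}9(1+a)-\frac{13}3Y-\frac{25}6Ya,\nn\\
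\Delta b_3&=\frac23(1+a)-\frac32Y-\frac74Ya-\frac\tau3(1+a)-\frac{\Delta\rho}6\nn\\
&=\frac23(1+a)-\frac{17}{12}Y-\Big(\frac{37}{36}+\frac{\zeta_2}3\Big)Ya .
\end{align}

\head{Analytic result and checks.}
Equations~\eqref{master} and \eqref{w} now yield
\begin{align}
K_Q&=\frac{16}9(1-a)-\frac{10}3x_t+\frac{218}9x_ta,\nn\\
K_3&=\frac23(1-a)-\frac56x_t+\frac{25-2\zeta_2}3\,x_ta .\label{K}
\end{align}
We rewrite Eq.~\eqref{fact} as
${\cal F}=\kappa_W\bar cf_W-(1+\delta_u)[\bar cK_Q-(K_Q-K_3)/\bar c]$.
By Eq.~\eqref{known},
\[
\frac{\kappa_W\bar c}{c_W}=1-x_t(4-10a),\quad
\frac{(1+\delta_u)\bar c}{c_W}=1+2x_t(1-a),\quad
\frac{(1+\delta_u)c_W}{\bar c}=1+x_t\big[5-4(1+\zeta_2)a\big].
\]
The $m_t^2$-enhanced part of the form factor is therefore
\begin{equation}
\boxed{\;\delta{\cal F}=x_t\Big[-4c_Wf_W-\frac29c_W+\frac{55}{18c_W}\Big]
+x_t\frac{\alpha_s}\pi\Big[10c_Wf_W-\frac{154}9c_W+\frac{53-34\zeta_2}{9c_W}\Big].\;}\label{main}
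\end{equation}
The first bracket is the heavy-top limit of the two-loop correction computed numerically in Refs.~\cite{Chen,SFJ}.
The second bracket is the new three-loop result. The derivation passes four checks.

(i) For $H\to\gamma\gamma$ the form factor is $\kappa_Wf_W-(1+\delta_u)K_Q$, with $f_W$ taken at $M_Z=0$.
There $f_W=7+\frac{22}{15}\tau_W+\dots$, where $\tau_W=M_H^2/4M_W^2$.
The ${\cal O}(x_t)$ term is $-6x_t(\frac{367}{108}+\frac{11}{18}\tau_W+\dots)$.
This reproduces Eq.~(12) of Ref.~\cite{FKS}, whose normalization differs by a factor $-\frac12$.

(ii) For $H\to gg$ one has $\Delta b=\frac23+\frac{19}6a-2Y-10Ya$~\cite{Stein,MSS}, and Appendix~\ref{app:w} gives $w=\frac23$.
Equation~\eqref{master} then yields $\frac32K=1+\frac{11}4a-3x_t+\frac{17}4x_ta$.
The width is proportional to $(1+\delta_u)^2K^2(1+\frac{149}{12}a)$, where the last factor is the five-flavor QCD correction to the matrix element.
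Omitting $\ln(M_H^2/m_t^2)$, the relative electroweak correction is $x_t[1+(\frac{443}{12}-4\zeta_2)a]=x_t(1+30.3\,a)$.
This agrees with the direct three-loop calculation of Ref.~\cite{Stein}.

(iii) The poles met in computing $w_i$ reproduce the two-loop terms of Eq.~\eqref{beta}, and no infrared pole remains.

(iv) The $\tau$ and $\Delta\rho$ terms of Eq.~\eqref{WI} are special to the non-conserved current. They are tested by a direct two-loop calculation in Appendix~\ref{app:w}.

\head{Numerical predictions.}
We use the inputs of Ref.~\cite{SFJ}: $M_H=125.25$~GeV, $M_Z=91.1876$~GeV, $M_W=80.377$~GeV, $m_t=172.69$~GeV,
$G_\mu=1.1663787\times10^{-5}~{\rm GeV}^{-2}$ and $\alpha_s=0.115$.
The electromagnetic couplings are $\alpha(0)=1/137.036$, $\alpha(M_Z)=1/128.932$ and $\alpha_{G_\mu}=\sqrt2G_\mu M_W^2s_W^2/\pi=1/132.168$.

These give $f_W=6.6176$, $f_t=1.0607$, ${\cal F}_{\rm LO}=5.508$ and $x_t=3.115\times10^{-3}=1.2934\,\alpha_{G_\mu}/\pi$.
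The two brackets in Eq.~\eqref{main} equal $-20.06$ and $42.88$.
Relative to the LO amplitude, the three-loop term is
\begin{equation}
7.785\,x_t\frac{\alpha_s}\pi=10.07\,\frac{\alpha_{G_\mu}}\pi\frac{\alpha_s}\pi .\label{num}
\end{equation}
We add it to the complete two-loop result of Ref.~\cite{SFJ}.
The conversion to the other $\alpha$ schemes, given in Appendix~\ref{app:schemes}, uses the full ${\cal O}(\alpha\alpha_s)$ value of $\Delta r$.
Table~\ref{tab} lists the widths.

\begin{table}[htbp]
\centering
\setlength{\tabcolsep}{9pt}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ccccccc}
\hline
Scheme & LO couplings & $\Gamma^{\rm LO}$ & $\Gamma^{\rm NLO}$ & $\Gamma^{{\cal O}(\alpha\alpha_s)}$ & $\Gamma^{\rm Sum}$ & ${\cal B}\,(\times10^{-3})$\\
\hline
$\alpha(0)$ & $\alpha^3(0)$ & 5.921 & 6.252 & 0.056 & 6.308 & $1.55\pm0.06$\\
$\alpha(M_Z)$ & $\alpha(0)\alpha^2(M_Z)$ & 6.689 & 6.245 & 0.064 & 6.309 & $1.55\pm0.06$\\
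$G_\mu$ & $\alpha(0)\alpha_{G_\mu}^2$ & 6.365 & 6.337 & 0.011 & 6.348 & $1.56\pm0.06$\\
Democratic & $\alpha(0)\alpha(M_Z)\alpha_{G_\mu}$ & 6.525 & 6.297 & 0.037 & 6.334 & $1.56\pm0.06$\\
\hline
Spread & & 0.768 & 0.092 & & 0.040 & \\
\hline
\end{tabular}
\caption{Partial width of $H\to Z^0\gamma$ in keV, for $m_b=0$.
$\Gamma^{\rm LO}$ and $\Gamma^{\rm NLO}$, the sum through two loops, are taken from Ref.~\cite{SFJ}.
The branching fraction uses $\Gamma_H=4.07\pm0.16$~MeV~\cite{PDG}.\label{tab}}
\end{table}

In the $G_\mu$ scheme the new term adds $0.011$~keV, or $0.18\%$, compared with $0.020$~keV from NLO QCD.
In the $\alpha(0)$ and $\alpha(M_Z)$ schemes the mixed correction approaches $1\%$.
The spread among the schemes falls from $1.5\%$ to $0.6\%$.
This narrowing is driven by $\Delta r$, while Eq.~\eqref{main} supplies the process-dependent shift common to all schemes.

The heavy-top limit has limited accuracy at the physical top mass.
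At two loops Eq.~\eqref{main} gives $-4.7\,\alpha_{G_\mu}/\pi$ relative to LO, against the complete $-1.565\,\alpha_{G_\mu}/\pi$~\cite{SFJ}.
The latter, however, includes bosonic and leptonic graphs, which receive no ${\cal O}(\alpha_s)$ correction.
A closer test is $H\to\gamma\gamma$ at three loops.
There Eqs.~\eqref{known} and \eqref{K} give $8.1$ for the analogue of the coefficient $10.07$, and the complete value is $11.018$~\cite{SFJgg}.
We accordingly assign an error of $50\%$ to Eq.~\eqref{num}; this is an estimate and not a bound.
It shifts every $\Gamma^{\rm Sum}$ by up to $0.006$~keV and changes the spread by at most $0.001$~keV.

Finally we include the LO bottom-quark effect of $+0.28\%$~\cite{Chen}.
The four schemes then span $6.326-6.366$~keV, so that
\begin{equation}
\Gamma(H\to Z^0\gamma)=6.35\pm0.02~{\rm keV},\qquad {\cal B}=(1.56\pm0.06)\times10^{-3}.
\end{equation}
The error on the width covers the scheme dependence and the heavy-top approximation at fixed inputs.
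The two-loop value of Ref.~\cite{Chen}, based on a different set of schemes, is $6.348^{+0.028}_{-0.085}$~keV.
The error on ${\cal B}$ remains dominated by the total Higgs width.

\head{Summary.}
We have obtained the three-loop ${\cal O}(\alpha_sG_\mu m_t^2)$ correction to $H\to Z^0\gamma$ in closed form, Eq.~\eqref{main}.
The key step is the identity~\eqref{WI}, which extends the Higgs low-energy theorem to the non-conserved $Z^0$ current.
With the mixed correction included, the scheme dependence of the width is less than half of its two-loop value.
The ${\cal O}(\alpha\alpha_s)$ terms not enhanced by $m_t^2$, and the ${\cal O}(\alpha^2)$ and ${\cal O}(\alpha_s^2)$ corrections, remain to be computed.

\appendix

\section{The two-loop constants $w_Q$ and $w_3$}
\label{app:w}

Let ${\cal E}$ be the derivative of the hard action with respect to $\ln Y(x)$ at $x=0$, at fixed constant $m$.
By Eq.~\eqref{omega}, its part bilinear in $A$ and $V$ is $w_iY\,F\!\cdot\!V/32\pi^2$, up to a term with $\partial_\mu F_{\mu\nu}$.
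Here $f\!\cdot\!f'\equiv f_{\mu\nu}f'_{\mu\nu}$.
We may thus use constant field strengths, with potentials $-\frac12f_{\mu\nu}x_\nu$, and the external-field technique of Refs.~\cite{Schwinger,NSVZ}.

Denote the field strengths felt by $t_R$, $t_L$, $b_L$ and $\phi^+$ by $R$, $R+z$, $B$ and $R-B$, respectively. Then
\begin{align}
i=Q:&\quad R=\tfrac23(F+V),\quad B=-\tfrac13(F+V),\quad z=0,\nn\\
i=3:&\quad R=\tfrac23F,\quad B=-\tfrac13F-\tfrac12V,\quad z=\tfrac12V .\label{charges}
\end{align}
Terms of order $z^2$ are not needed. There are two graphs, each of the form
\begin{equation}
N_cy_t^2\int d^dx\;{\rm tr}\big[P_LS'(0,x)P_RS_t(x,0)\big]\,D(0,x).\label{graph}
\end{equation}
The propagators $(S',D)$ belong to $(b,\phi^+)$ in the charged graph and to $(t,\phi^0)$ in the neutral one, with $\phi^0$ complex.
By $CP$, the two Yukawa vertices contribute equally to the derivative.

\subsection{Propagators}

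Put $u=x^2/4$ and
\begin{equation}
\Delta_n=\int_0^\infty\!\frac{ds\,s^n}{(4\pi s)^{d/2}}\,e^{-m^2s-u/s},\qquad
\bar\Delta_n=\frac{\Gamma(1-\ep-n)}{(4\pi)^{d/2}}\,u^{n-1+\ep}.
\end{equation}
A bar indicates $m=0$.
Let $\gamma^{\mu\nu}$ and $\gamma^{\rho\mu\nu}$ be antisymmetrized products, and define
$\Sigma_f=\frac i2\gamma^{\mu\nu}f_{\mu\nu}$ and $T_f(x)=\frac i2\gamma^{\rho\mu\nu}x_\rho f_{\mu\nu}$.
Then $\slashed x\Sigma_f=T_f-i\gamma\!\cdot\!fx$, and the scalar part of $\Sigma_f^2$ is $\frac12f\!\cdot\!f$.

To second order in a constant field $f$, the scalar heat kernel is~\cite{Schwinger}
\[
{\cal K}_s=(4\pi s)^{-d/2}e^{-u/s}\big[1-\tfrac1{12}s^2f\!\cdot\!f-\tfrac1{12}s(fx)^2\big].
\]
The chirality-preserving part of the propagator of a vector-coupled fermion is
\begin{align}
S(x,0)&=-\slashed D\int_0^\infty\! ds\,e^{-m^2s}{\cal K}_s\,e^{-s\Sigma_f}\nn\\
&=\int_0^\infty\!\frac{ds}{2s}\,e^{-m^2s}{\cal K}_s\Big[\slashed x-sT_f+s^2\Big(\frac14f\!\cdot\!f\,\slashed x-\frac23\gamma\!\cdot\!f^T\!fx\Big)\Big].
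\end{align}
We dropped second-order terms of rank three or more, whose trace with $\slashed x$ vanishes.
In the second-order terms we may also average over the direction of $x$. This gives
\begin{align}
D&=\Delta_0+f\!\cdot\!f\,C,& C&=-\frac{\Delta_2}{12}-\frac{u\Delta_1}{3d},\nn\\
2S(x,0)&=-2S(0,x)=\slashed x\Delta_{-1}-T_f\Delta_0+f\!\cdot\!f\,\slashed xE,& E&=-\frac{\ep\Delta_1+u\Delta_0}{3d}.\label{props}
\end{align}
For massless lines $\bar E=0$ and $(4\pi)^{d/2}\bar C=\Gamma(1-\ep)u^{1+\ep}/[2d(1+\ep)]$.
The averaged scalar part of $T_fT_{f'}$ is $x^2f\!\cdot\!f'\,(1-\ep)/d$.

In the charged graph the $t_R$ propagator also feels the extra potential $v_\mu=-\frac12z_{\mu\nu}x_\nu$ of $t_L$.
Let $\pi_\mu=-iD_\mu$ in the field $R$, and ${\cal G}=(\pi^2+m^2+\Sigma_R)^{-1}$.
Two chirality flips are needed, and $[x_\nu,{\cal G}]=-2i{\cal G}\pi_\nu{\cal G}$. Acting on a source at the origin,
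\begin{equation}
\delta S=im^2{\cal G}\slashed v\,{\cal G}=-m^2z_{\mu\nu}\,{\cal G}\gamma_\mu{\cal G}\pi_\nu{\cal G}.
\end{equation}
We expand to first order in $R$ in momentum space, with $\hat g=1/(p^2+m^2)$.
Without $\Sigma_R$, the relation $[\pi_\mu,\pi_\nu]=iR_{\mu\nu}$ gives
\[
{\cal G}^2\pi_\nu{\cal G}=\pi_\nu\hat g^3+4i(Rp)_\nu\hat g^4=p_\nu\hat g^3+i(Rp)_\nu\hat g^4 .
\]
The spin terms add $-p_\nu\hat g^4(\Sigma_R\gamma_\mu+2\gamma_\mu\Sigma_R)$ to ${\cal G}\gamma_\mu{\cal G}\pi_\nu{\cal G}$.
The rank-one part of $\delta S$ is thus
\begin{equation}
\delta S=-m^2\big[\hat g^3\,\gamma\!\cdot\!zp+i\hat g^4\,\gamma\!\cdot\!(zR+Rz)p\big].
\end{equation}
In position space the first term is proportional to $\gamma\!\cdot\!zx$, and has zero trace with both $\slashed x$ and $T_B$.
The second averages to $(2i/d)\,m^2z\!\cdot\!R\,\slashed p\,\hat g^4$, that is,
\begin{equation}
2\,\delta S(x,0)=-\frac{m^2}{3d}\,z\!\cdot\!R\;\slashed x\,\Delta_2 .\label{dS}
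\end{equation}

\subsection{Integrals}

We set $m=1$ and omit the powers of $4\pi$. Gaussian integration over $x$ gives
\begin{align}
\int d^dx\,u^k\Delta_n&=\frac{\Gamma(d/2+k)}{\Gamma(d/2)}\,\Gamma(n+k+1),\nn\\
\int d^dx\,u^k\Delta_n\Delta_l&=\frac{\Gamma(d/2+k)}{\Gamma(d/2)}\,\frac{\Gamma(n+k+1)\Gamma(l+k+1)}{\Gamma(n+l+2k+2)}\,\Gamma(n+l+k+\ep).
\end{align}
Inserting Eqs.~\eqref{props} and \eqref{dS} into Eq.~\eqref{graph}, the charged graph becomes
\begin{align}
{\cal E}_{\rm ch}&=-2N_cy_t^2\int d^dx\,u\Big[R\!\cdot\!R\,E\bar\Delta_{-1}\bar\Delta_0+(R-B)\!\cdot\!(R-B)\,\Delta_{-1}\bar\Delta_{-1}\bar C\nn\\
&\hspace{3.2cm}+\frac{1-\ep}dR\!\cdot\!B\,\Delta_0\bar\Delta_0^2-\frac{z\!\cdot\!R}{3d}\Delta_2\bar\Delta_{-1}\bar\Delta_0\Big]\nn\\
&=N_cy_t^2\,\frac{\Gamma(1-\ep)\Gamma(1+\ep)\Gamma(1+2\ep)}{d\,\ep}
\Big[\frac23R\!\cdot\!R-\frac12(R-B)\!\cdot\!(R-B)-R\!\cdot\!B+\frac23z\!\cdot\!R\Big].\label{Ech}
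\end{align}
The four terms correspond one to one.

The neutral graph is invariant under charge conjugation of the top quark with $\phi^0$ unchanged.
The photon is odd under this symmetry and the axial field is even.
Hence only the vector field $f=R+z/2$ enters, and
\begin{align}
{\cal E}_{\rm n}&=-2N_cy_t^2\,f\!\cdot\!f\int d^dx\,u\,\bar\Delta_0\Big[2E\Delta_{-1}+\frac{1-\ep}d\Delta_0^2\Big]\nn\\
&=N_cy_t^2\,f\!\cdot\!f\;\frac{\Gamma^2(1+\ep)\,(1+5\ep)}{3d\,\ep\,(1-\ep)(1+2\ep)} .
\end{align}
Finally, we insert $m_0=m(1+3Y/4\ep)$ into the one-loop action density $N_c\Gamma(\ep)m_0^{-2\ep}f\!\cdot\!f/48\pi^2$.
This adds $-2N_cf\!\cdot\!f/\ep$ to $64\pi^2{\cal E}/Y$.
In the $\overline{\rm MS}$ convention at $\mu=m$, the sum is
\begin{equation}
\frac{64\pi^2{\cal E}}{N_cY}=-\frac{2R\!\cdot\!R+(R+z)\!\cdot\!(R+z)+B\!\cdot\!B}{2\ep}
+\frac{19}{12}R\!\cdot\!R-\frac14B\!\cdot\!B+\frac{11}6z\!\cdot\!R .\label{Esum}
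\end{equation}
We multiply by $N_c=3$, insert Eq.~\eqref{charges}, and read off the coefficient of $2F\!\cdot\!V$.
The poles are $-13/6\ep$ for $i=Q$ and $-3/4\ep$ for $i=3$.
They are exactly cancelled by the counterterm ${\cal Z}$ implied by Eq.~\eqref{beta}. The finite parts are
\begin{equation}
w_Q=\frac{19}9-\frac1{12}=\frac{73}{36},\qquad w_3=-\frac18+\frac{11}{12}=\frac{19}{24}.
\end{equation}
For a gluon background one sets $R=B$, $z=0$ and $N_c\to\frac12$, which gives $w=\frac23$.

\subsection{A direct test of the Ward identity}

Formally set $Q_t=0$ and $Q_{\phi^+}=-Q_b$.
The part of $K_3$ proportional to $z$ then arises in Eq.~\eqref{WI} only from the shifts of $k_{b_L}$ and $k_{\phi^+}$.
At two loops it is predicted to be
\[
Q_b\,\tau+\tfrac16Q_b\,\Delta\rho=-\tfrac34Q_bY .
\]

To compute it directly, take $F$ constant and $m(x)=m(1+\eta)$, where $\eta$ carries momentum $q$ and $v_\mu$ carries $-q$.
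To first order in $F$ the light lines supply only $T_B$, so we need the rank-three part of $\delta S$.
The chirality-flipping top propagator contains $m\eta\,\hat g^2\gamma^{\mu\nu}q_\mu p_\nu$.
The two orderings of $\eta$ and $\slashed v$ therefore give $\delta S=-2im^2\eta\,\hat g^3T_z(p)$.
This amounts to replacing $R\Delta_0$ by $-\eta\,m^2z\Delta_1$ in the $R\!\cdot\!B$ term of Eq.~\eqref{Ech}, or $R\!\cdot\!B$ by $-2\ep\,\eta\,z\!\cdot\!B$ after integration.
The action density is thus $N_cY\eta\,z\!\cdot\!B/32\pi^2$.
Equating it to $-K_3\,\eta\,F\!\cdot\!V/16\pi^2$ gives $-\frac34Q_bY$, as predicted.

\section{The form factor in four $\alpha$ schemes}
\label{app:schemes}

The form factor of Ref.~\cite{SFJ} is
$\widetilde T_5=\alpha^{1/2}(0)\,\alpha_{G_\mu}(1-M_Z^2/M_H^2)\,{\cal F}/(2\sqrt\pi s_W)$.
The couplings are related by
\begin{align}
\alpha_{G_\mu}&=\alpha(0)\Big[1+\Delta\alpha^{(5)}_{\rm had}+(1.030+r_sa)\frac{\alpha(0)}\pi\Big]\nn\\
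&=\alpha(M_Z)\Big[1+(-12.497+r_sa)\frac{\alpha(M_Z)}\pi\Big].
\end{align}
The one-loop numbers and $\Delta\alpha^{(5)}_{\rm had}=0.02764$ are those of Ref.~\cite{SFJ}.
The constant $r_s$ represents the known ${\cal O}(\alpha\alpha_s)$ part of $\Delta r$~\cite{dr}.

The value of $r_s$ for our inputs follows from Eqs.~(13) and (15) of Ref.~\cite{SFJgg}, which uses the same inputs.
The diphoton amplitude there is proportional to $\alpha_{G_\mu}^{1/2}(1+0.235a)$.
Its mixed coefficients are $33.280$ in the $\alpha(0)$ scheme and $11.018$ in the $G_\mu$ scheme. Hence
\begin{equation}
r_s=2(33.280-11.018)-0.235\times1.030=44.28 .
\end{equation}

Combining this with Eq.~\eqref{num} and the two-loop coefficients of Ref.~\cite{SFJ}, we find
\begin{equation}
\widetilde T_5=1.546\,\alpha^{1/2}(0)\,\bar\alpha\,\big[1+\delta_1+0.043\,a+\delta_2\,a\big],
\end{equation}
with
\begin{equation}
\renewcommand{\arraystretch}{1.4}
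\begin{array}{l|c|c|c}
\text{Scheme}&\bar\alpha&\delta_1&\delta_2\\ \hline
\alpha(0)&\alpha(0)&\;\Delta\alpha^{(5)}_{\rm had}-0.535\,\bar\alpha/\pi\;&\;0.043\,\Delta\alpha^{(5)}_{\rm had}+54.39\,\bar\alpha/\pi\\
\alpha(M_Z)&\alpha(M_Z)&-14.062\,\bar\alpha/\pi&53.81\,\bar\alpha/\pi\\
G_\mu&\alpha_{G_\mu}&-1.565\,\bar\alpha/\pi&10.07\,\bar\alpha/\pi\\
\text{Democratic}\;&\;[\alpha(M_Z)\alpha_{G_\mu}]^{1/2}\;&-7.814\,\bar\alpha/\pi&31.94\,\bar\alpha/\pi
\end{array}
\end{equation}
The entries of Table~\ref{tab} follow from $\Gamma^{{\cal O}(\alpha\alpha_s)}=2a\,(\delta_2+0.043\,\delta_1)\,\Gamma^{\rm LO}$.

\end{document}
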